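# Chaos or Noise — The Smallest Detectable Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite time series cannot reveal arbitrarily weak noise. We determine how weak the noise can be when the series consists of $N$ steps of an unknown expanding map of the $d$-dimensional torus, with Hölder smoothness $s>1$. Up to logarithmic factors, the smallest detectable amplitude of Gaussian dynamical noise is $N^{-\gamma}$, where $\gamma=(s+1)/d$ for $d\le4$ and $\gamma=s/d+s/(d+4s-4)$ for $d\ge4$. Above this amplitude a test separates noisy from deterministic records with vanishing error. Below it no method does better than guessing. The threshold is smaller, by a power of $N$, than the scales reached by the $\epsilon$-entropy and by local prediction. For $d\le 4$ we also find the threshold in the presence of bounded measurement errors.

PACS: 05.45.Tp, 05.45.-a

## I. Introduction

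Whether an irregular signal is deterministic or random is one of the oldest questions of nonlinear time series analysis. Cencini, Falcioni, Kantz, Olbrich and Vulpiani [1] argued that finite data can answer it only on a finite range of scales. They classified a signal by the dependence of its $\epsilon$-entropy and finite size Lyapunov exponent on the resolution $\epsilon$. They also showed numerically that a chaotic map and a map with noise of amplitude $\sigma$ can give the same curves for $\epsilon>\sigma$. Many other criteria have been proposed, based on forecasting, smoothness, ordinal patterns or machine learning [2–5].

These works leave open how small a noise can be recognized from $N$ data in dimension $d$. In Refs. [1,6] the smallest usable scale behaves as $N^{-1/d}$. Counting all pairs of points, as Eckmann and Ruelle did [7], gives $N^{-2/d}$. Local polynomial forecasting of a map of smoothness $s$ has errors of order $N^{-s/d}$ [8]. Each estimate concerns a particular method, so none of them says what the data themselves allow.

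We answer this question for smooth expanding maps. The threshold is $N^{-\gamma}$ up to logarithms, with

$$
\gamma=\frac sd+\frac sJ,\qquad J=d+(s-1)\min(d,4). \tag{1}
$$

This exponent exceeds both $2/d$ and $s/d$, so the three estimates above can all be beaten. We also prove that it cannot be improved. The difficulty described in Ref. [1] thus becomes a limit that holds for every method and is attained by one. To our knowledge, this is the first pair of matching bounds for the distinction between chaos and noise.

Section II introduces the model and two tools. In Section III we state the results, construct the test and compare it with earlier approaches. Section IV constructs deterministic and noisy systems that cannot be told apart. Section V examines what the $\epsilon$-entropy sees near the threshold. Section VI discusses the scope of the results, and Section VII concludes.

## II. Two tools for the analysis of a finite record

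### A. Evolution of densities

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with distance $|x-y|$. For $r=k+r'$, with $k\geq 0$ an integer and $0<r'\le1$, let $[u]_r$ be the $r'$-Hölder seminorm of $D^ku$, and let $\|u\|_r=[u]_r+\sum_{j\le k}\|D^ju\|_\infty$.

Fix $s>1$ and numbers $1<\Lambda<b<L$, with $b$ an integer. Put $\beta=s-1$ and $\alpha=\min(1,\beta)$. Let $\mathcal E$ be the class of maps $f:\mathbb T^d\to\mathbb T^d$ such that

$$
\|Df\|_\beta\le L,\qquad |Df(x)v|\ge\Lambda|v|\quad\text{for all }x,v .
$$

These maps are chaotic, with all Lyapunov exponents at least $\ln\Lambda$. The class contains a $C^s$ neighborhood of $x\mapsto bx$. The record $x_0,\dots,x_N$ is generated by

$$
x_{t+1}=f(x_t)+\sigma\eta_t \pmod 1, \tag{2}
$$

where $x_0$ is uniform and the $\eta_t$ are independent standard Gaussian vectors. Neither $f\in\mathcal E$ nor $\sigma\ge0$ is known.

Constants $C,c>0$ depend only on $d,s,\Lambda,b,L$ and may change from line to line. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, uniformly over the systems considered. Throughout, $g=\lceil(\ln N)^2\rceil$.

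Let $\mathcal L$ be the operator that evolves densities under (2). The following facts are of a standard kind [9,10]. We prove them because we need uniformity in $f$ and $\sigma$.

**Lemma 1.** *There is a stationary density $p$ such that, for all $f\in\mathcal E$ and $\sigma\ge0$:*

*(i) $\|\mathcal L^ku-p\int u\|_\infty\le C\theta^k\|u\|_\alpha$, with a constant $\theta<1$;*

*(ii) $c\le\mathcal L^k1\le C$, $c\le p\le C$, and $\|p\|_\beta\le C$;*

*(iii) $\Pr(|x_{t+k}-x_t|\le r)\le Cr^d$ for all $t\ge0$, $k\ge1$, $r>0$.*

*Proof.* For fixed noise, $k$ steps of (2) are a composition of translates of $f$. Its inverse branches $\varphi_j$, lifted to $\mathbb R^d$, contract by $\Lambda^{-k}$. With $w_j=|\det D\varphi_j|$,

$$
\mathcal L^ku=\mathbb E\sum_j w_j\,(u\circ\varphi_j). \tag{3}
$$

Since $\ln|\det Df|$ is $\alpha$-Hölder, summing a geometric series gives $[\ln w_j]_\alpha\le B$, with $B$ independent of $k$. The integrals of the $w_j$ over the unit cube add up to one. Hence, on that cube, $\sum_j\sup w_j\le C$ and $\sum_j\inf w_j\ge c$. This bounds $\mathcal L^k1$ on both sides.

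(i) Let $\mathcal K_a$ be the set of probability densities with $[\ln u]_\alpha\le a$. By (3), $\mathcal L\mathcal K_a\subset\mathcal K_{a'}$ with $a'=\Lambda^{-\alpha}a+B$. Fix $a$ so large that $a'<a$. Densities $v\in\mathcal K_{a'}$ are uniformly bounded below, so $(v-c)/(1-c)\in\mathcal K_a$ for a small fixed $c$.

For $u,u'\in\mathcal K_a$ we therefore have $\mathcal L(u-u')=(1-c)(v-v')$ with $v,v'\in\mathcal K_a$. Iterating gives $\|\mathcal L^k(u-u')\|_\infty\le C(1-c)^k$. Taking $u'=\mathcal Lu$ shows that $\mathcal L^ku$ converges exponentially to a fixed point $p\in\mathcal K_a$, independent of $u$. For general $u$, apply this to $u+C\|u\|_\alpha$, which is a multiple of an element of $\mathcal K_a$.

(ii) It remains to bound $\|p\|_\beta$. Let $k_0=\lceil\beta\rceil-1$. Differentiating (3) $k_0$ times gives

$$
[\mathcal L^ku]_\beta\le C\Lambda^{-k\beta}[u]_\beta+C_k\sum_{j\le k_0}\|D^ju\|_\infty .
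$$

By interpolation, the last sum is at most $\omega[u]_\beta+C_\omega\|u\|_\infty$ for any $\omega>0$. Choosing first $k$ and then $\omega$, we get $[\mathcal L^ku]_\beta\le\frac12[u]_\beta+C\|u\|_\infty$. So the densities $\mathcal L^{jk}1$ are bounded in $C^\beta$, and the bound passes to their limit $p$.

(iii) We may assume $r\le1$. Fix the noise after time $t$. Since $x_t$ has a bounded density, the probability is at most

$$
C\sum_j\sup w_j\cdot \mathrm{Leb}\{y\in[0,1]^d:\ \mathrm{dist}(y-\varphi_j(y),\mathbb Z^d)\le r\}.
$$

The map $y\mapsto y-\varphi_j(y)$ multiplies distances by a factor between $1-1/\Lambda$ and $2$. Each set is therefore covered by $C$ balls of radius $Cr$. ∎

### B. Rounded subsamples

Successive points of an orbit are strongly dependent, and for $\sigma=0$ they are all functions of $x_0$. Subsampling and rounding remove this dependence.

Let $n=\lfloor N/(4g)\rfloor$, and let $\epsilon_0=N^{-A}$ with $A$ a fixed integer. Form the $3n$ pairs $Z_i=(x_{ig},x_{ig+1})$, $1\le i\le 3n$. We compare them with independent pairs

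$$
Z_i'=(X_i,Y_i),\qquad X_i\sim p,\qquad Y_i=f(X_i)+\sigma\xi_i, \tag{4}
$$

where the $\xi_i$ are standard Gaussian and independent of the $X_i$.

**Lemma 2.** *After rounding all coordinates to the grid of mesh $\epsilon_0$, the total variation distance between the laws of $(Z_i)$ and $(Z_i')$ tends to zero, uniformly in $f$ and $\sigma\ge0$.*

*Proof.* Let $|\Psi|\le1$ be a function of the pairs that is $M$-Lipschitz in each, with $M\ge1$. We first show

$$
|\mathbb E\Psi(Z)-\mathbb E\Psi(Z')|\le CnM\theta^{g-1}. \tag{5}
$$

Replacing the density of $x_g$ by $p$ costs $C\theta^g$. We then detach the pairs from the chain one at a time.

Suppose that $Z_1,\dots,Z_{i-1}$ have been detached and that $x_{ig}\sim p$. Fix these earlier pairs and the noise $\eta=\eta_{ig}$. For each value $z$ of the later pairs put

$$
u_z(x)=p(x)\,\Psi\big(Z_1,\dots,Z_{i-1},(x,f(x)+\sigma\eta),z\big).
$$

Then $\|u_z\|_\alpha\le CM$. Let $\mathcal L_\eta$ be the transfer operator of $f+\sigma\eta$. It preserves integrals and is bounded on $C^\alpha$.

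Changing variables to $y=x_{(i+1)g}$, the expectation of $\Psi$ becomes $\int\mathbb E[(\mathcal L^{g-1}\mathcal L_\eta u_z)(y)]\,dy$, where $z$ is generated by the chain started at $y$. By Lemma 1(i), the expression in brackets is $p(y)\int u_z+O(M\theta^{g-1})$. This detaches $Z_i$, and (5) follows.

Now take an event determined by the rounded data. Let $\Psi$ be its indicator times a cutoff that vanishes on the boundaries of the rounding cells and equals one at distance more than $\epsilon_0/N^2$ from them. We can take $M\le CN^2/\epsilon_0$, so the right side of (5) tends to zero. All points have bounded densities under both laws, so the cutoff differs from one with probability $O(1/N)$. ∎

## III. Classification by the noise amplitude

### A. The threshold

A test is any rule that assigns the label "deterministic" or "noisy" to a record. We measure the difficulty of detecting noise of amplitude at least $\sigma_*$ by

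$$
R_N(\sigma_*)=\inf_{\rm tests}\Big[\sup_{f\in\mathcal E}\Pr\nolimits_{f,0}(\text{“noisy”})+\sup_{f\in\mathcal E,\ \sigma\ge\sigma_*}\Pr\nolimits_{f,\sigma}(\text{“deterministic”})\Big].
$$

A perfect test gives $0$, and guessing gives $1$.

**Theorem 1.** *Let $d\ge1$, $s>1$, and let $\gamma$ be given by (1). There is a constant $\kappa$ such that*

$$
R_N\big(N^{-\gamma}(\ln N)^{\kappa}\big)\to0,\qquad R_N\big(N^{-\gamma}(\ln N)^{-\kappa}\big)\to1 .
$$

*The first limit is achieved by a test that uses only $O(\ln N)$ digits of each observation.*

Suppose next that we observe points $y_t$ with $|y_t-x_t|\le\epsilon$. The errors may depend in any way on the orbit and the noise, and the suprema in $R_N$ now include all such errors.

**Theorem 2.** *Let $d\le4$ and $\epsilon=\epsilon_N\to0$. The two limits of Theorem 1 hold with $N^{-\gamma}$ replaced by $\max(\epsilon,N^{-\gamma})$.*

The table compares the exponents for $s=2$.

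| $d$ | 1 | 2 | 3 | 4 | 8 |
|---|---|---|---|---|---|
| typical spacing, $1/d$ | 1 | 1/2 | 1/3 | 1/4 | 1/8 |
| closest pair $2/d$, forecasting $s/d$ | 2 | 1 | 2/3 | 1/2 | 1/4 |
| optimal, $\gamma$ | 3 | 3/2 | 1 | 3/4 | 5/12 |

The following heuristic, which the proofs do not use, explains the role of $d=4$. Points with spacing $\ell\sim N^{-1/d}$ determine $Df$ within $\ell^\beta$. A pair at distance $r$ therefore tests determinism with accuracy $r\ell^\beta$, and carries information of order $\min\{1,(\sigma/r\ell^\beta)^4\}$. There are about $N^2r^{d-1}dr$ such pairs. For $d<4$ the closest pairs dominate the sum. For $d>4$ the sum is dominated by the many pairs near $r=\sigma^{1/s}$, beyond which a smooth map can imitate noise.

In the rest of this section we prove the first limit of Theorem 1. The test is a function of the rounded subsample, so by Lemma 2 we may work with the independent pairs (4). We divide them into three blocks $I_1,I_2,I_3$ of size $n$, and take $A$ large.

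### B. Detection by one close pair

Put

$$
\ell=(g/n)^{1/d},\qquad \rho_1=(g/n^2)^{1/d}.
$$

Two events hold w.h.p.

* The points $X_i$, $i\in I_1$, are $\ell$-dense, meaning that every point of the torus is within $\ell$ of one of them. Indeed, cover the torus by $C\ell^{-d}$ cubes of diameter at most $\ell$. Each is empty with probability at most $e^{-cg}$.
* There are $i\in I_2$ and $j\in I_3$ with $|X_i-X_j|\le\rho_1$. The number of such pairs has mean at least $cg$ and variance at most $C(n^2\rho_1^d+n^3\rho_1^{2d})\le Cg$.

**Lemma 3.** *Let $f,f'\in\mathcal E$ differ by at most $\delta$ on an $\ell$-dense set, with $\delta$ and $\ell$ small. Then $r=f-f'$ is a periodic $\mathbb R^d$-valued function with*

$$
\|r\|_s\le C,\qquad\|r\|_\infty\le C(\ell^s+\delta),\qquad\|Dr\|_\infty\le C(\ell^\beta+\delta/\ell).
$$

*Proof.* The maps are everywhere within $\delta+2L\ell<1/2$ of each other, so their difference lifts to a periodic function, and $\|r\|_s\le C$. Taylor's formula on a ball of radius $l$, together with the equivalence of norms on polynomials, gives $\|Dr\|_\infty\le C_0(\|r\|_\infty/l+l^\beta)$. Also $\|r\|_\infty\le\delta+\ell\|Dr\|_\infty$. Take $l=2C_0\ell$. ∎

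We say that $f'$ *$\delta$-fits* a set of pairs $(x,y)$ if $|y-f'(x)|\le\delta$ for each of them.

**Lemma 4.** *Let $\sigma>0$ and $\epsilon_0\le\delta\to0$. The probability that some $f'\in\mathcal E$ $\delta$-fits all the rounded pairs is at most*

$$
o(1)+C(1+\sigma^{-d})(\rho_1\ell^\beta+\delta)^d .
$$

*Proof.* Condition on all the $X$'s, assume the two events above, and select a close pair $(i,j)$. Condition also on all the $Y$'s except $Y_j$.

Two maps that fit all pairs other than the $j$th differ by at most $C\delta$ on the first block and at $X_i$. By Lemma 3, their values at $X_j$ differ by at most

$$
C\delta+C\rho_1(\ell^\beta+\delta/\ell)\le C(\delta+\rho_1\ell^\beta).
$$

So a fit of all pairs requires $Y_j$ to fall in a ball of this radius that is fixed by the conditioning. The conditional density of $Y_j$ is at most $C(1+\sigma^{-d})$. ∎

**First step of the test.** Let $\delta_0=(L+1)\sqrt d\,\epsilon_0$. Answer "noisy" if no map in $\mathcal E$ $\delta_0$-fits the rounded pairs.

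For $\sigma=0$ this never happens, because $f$ itself fits. By Lemma 4, it happens w.h.p. whenever

$$
\sigma\ge\sigma_1:=g\rho_1\ell^\beta=N^{-(s+1)/d}(\ln N)^{O(1)}.
$$

For $d\le4$ we have $J=sd$ and $\gamma=(s+1)/d$. In this case the test answers "deterministic" otherwise, and the first limit is proved.

### C. Detection by many close pairs

Let $d\ge5$, so that $J=d+4\beta$. If the first step does not answer "noisy", choose by a fixed rule a map $\hat f\in\mathcal E$ that $\delta_0$-fits the first block. The rule uses that block only. Put

$$
\rho=\ell\,(ng)^{-1/J}.
$$

Then

$$
n\rho^{d/2}=(\ell/\rho)^{2\beta}\to\infty,\qquad n\rho^d\to0,\qquad\rho^s=N^{-\gamma}(\ln N)^{O(1)}. \tag{6}
$$

Fix an integer $M>2\beta$. Take a smooth function $K$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,M+1$. Put $K_\rho(z)=\rho^{-d}K(z/\rho)$. From the rounded data compute the residuals $e_i=Y_i-\hat f(X_i)$ and

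$$
U=\frac1{n^2}\sum_{i\in I_2}\sum_{j\in I_3}K_\rho(X_i-X_j)\,|e_i-e_j|^2 .
$$

**Second step of the test.** Answer "noisy" if $U>g\rho^{2s}$, and "deterministic" otherwise.

The deterministic part of $U$ is controlled by the next lemma. The regularity it requires of $p$ is exactly the regularity that the dynamics provides through Lemma 1(ii).

**Lemma 5.** *If $\|r\|_s\le C$ and $\|p\|_\beta\le C$, then*

$$
\Big|\iint K_\rho(z)\,|r(x+z)-r(x)|^2\,p(x+z)\,p(x)\,dx\,dz\Big|\le C\rho^{2s}.
$$

*Proof.* Write $r(x+z)-r(x)=\int_0^1Dr(x+tz)z\,dt$. The integral becomes a finite sum of averages of terms $\int K_\rho(z)z_az_bF(z)\,dz$, where

$$
F(z)=\int\prod_{i=1}^4u_i(x+t_iz)\,dx,\qquad t_i\in[0,1],\qquad\|u_i\|_\beta\le C .
$$

Use the Littlewood–Paley decomposition $u_i=\sum_{k\ge0}u_i^{(k)}$. The block $u_i^{(k)}$ has frequencies of modulus in $[2^{k-1},2^{k+1}]$, or at most $2$ when $k=0$. It satisfies $\|D^ju_i^{(k)}\|_\infty\le C_j2^{k(j-\beta)}$.

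Consider the term of $F$ with indices $k_1,\dots,k_4$, and let $k$ be the largest index. The term vanishes unless four frequencies can add up to zero, which forces the second largest index to be at least $k-3$. Its derivatives of order $j$ are bounded by $C_j2^{jk}2^{-\beta\sum k_i}$.

The kernel $K_\rho(z)z_az_b$ annihilates polynomials of degree less than $M$. By Taylor's formula, the term therefore contributes at most

$$
C\rho^2\min\{1,(2^k\rho)^M\}\,2^{-\beta\sum k_i}.
$$

Summing over the three smaller indices, and then over $k$, gives

$$
C\rho^2\sum_k2^{-2\beta k}\min\{1,(2^k\rho)^M\}\le C\rho^{2+2\beta}. \qquad ∎
$$

Amplitudes $\sigma\ge\sigma_1$ are detected by the first step, so let $0\le\sigma\le\sigma_1$. W.h.p. all $|\xi_i|\le\ln N$. Then $f$ and $\hat f$ differ on the first block by at most $C\epsilon_0+\sigma_1\ln N\le\ell^s$. Lemma 3 shows that $r=f-\hat f$ satisfies

$$
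\|r\|_s\le C,\qquad\|r\|_\infty\le C\ell^s,\qquad\|Dr\|_\infty\le C\ell^\beta .
$$

Condition on such a first block. Let $U'$ be the statistic computed with the unrounded $X_i$ and with $e_i=r(X_i)+\sigma\xi_i\in\mathbb R^d$. W.h.p. these vectors are small, so their Euclidean and toral distances agree. Hence $|U-U'|\le C\epsilon_0\rho^{-d-1}\le\rho^{2s}$ for $A$ large.

By Lemma 5,

$$
\mathbb EU'=O(\rho^{2s})+2d\sigma^2\iint K_\rho(z)p(x+z)p(x)\,dx\,dz . \tag{7}
$$

The double integral equals $\int p^2+O(\rho^\alpha)$, which is at least $1/2$ for large $N$.

Each summand $H$ of $U'$ satisfies

$$
|H|\le C\rho^{-d}\,\mathbf 1\{|X_i-X_j|\le\rho\}\,\big(\rho^2\ell^{2\beta}+\sigma^2|\xi_i|^2+\sigma^2|\xi_j|^2\big).
$$

Put $v=\rho^2\ell^{2\beta}+\sigma^2$. Then $\mathbb EH^2\le C\rho^{-d}v^2$. Two distinct summands with a common index have covariance at most $Cv^2$, and summands with no common index are independent. Using (6),

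$$
\sqrt{\operatorname{Var}U'}\le Cv\,(n^{-2}\rho^{-d}+n^{-1})^{1/2}\le Cv\,(\rho/\ell)^{2\beta}=C\rho^{2s}+o(\sigma^2). \tag{8}
$$

Now apply Chebyshev's inequality with (7) and (8). If $\sigma=0$, then $U\le g\rho^{2s}$ w.h.p. If $g\rho^s\le\sigma\le\sigma_1$, then $U\ge\sigma^2/2>g\rho^{2s}$ w.h.p. By (6), this proves the first limit of Theorem 1 for $d\ge5$.

### D. Relation to earlier approaches

Kaplan [11] proposed using exceptionally close pairs as evidence for determinism. Their distance along chaotic orbits is studied in Ref. [12].

The closest rigorous results concern the estimation of a noise variance in regression with independent data [13–16]. In particular, Dobriban, Mukherjee, Robins and Wang [15] and Aronow and Lopatto [16] correct the difference across a close pair by a polynomial fitted on a coarser scale. Section III B uses the same two-scale mechanism. Cancelling the bias of a quadratic statistic, as in Section III C, goes back to Refs. [13,17].

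The theorems of Refs. [15,16] assume a variance bounded away from zero. The error rates they give for $\sigma^2$ are at best $N^{-4s/(d+4s)}$, which corresponds to an amplitude $N^{-2s/(d+4s)}$, and $\gamma$ is strictly larger than $2s/(d+4s)$. Their lower bounds apply neither to $\sigma=0$ nor to orbits, where each response is also the next design point. The new elements here are the exponent (1), its change of form at $d=4$, and the matching bounds for data from a single orbit.

## IV. Difficulties in the distinction: indistinguishable systems

We now prove the second limit of Theorem 1. We construct a random deterministic map and a random noisy map whose records have nearly the same law. A partition of unity by squares and products of linear interpolating factors are also used in the lower bound of Ref. [16]. That bound matches moments by varying the design density, which we cannot do, since the map determines it. We use Gaussian ensembles and a sequential comparison instead.

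### A. Two ensembles of maps

In this section the scales $\ell$ and $\rho$ are redefined. Choose them with integer inverses and with

$$
\ell^{-d}\sim N(\ln N)^4,\qquad\mu:=\rho/\ell\sim\ell^{d/J}(\ln N)^{-2}.
$$

Put

$$
a=\ell^s/\ln N,\qquad\sigma=\rho^s/\ln N .
$$

Then $\sigma/a=\mu^s$, and $\sigma\ge N^{-\gamma}(\ln N)^{-\kappa}$ for a suitable $\kappa$.

Fix a smooth $\psi\ge0$, supported in $[-1,1]^d$, with $\sum_{j\in\mathbb Z^d}\psi(u-j)^2=1$. For each point $o$ of the grid of mesh $\ell$, put $\psi_o(x)=\psi((x-o)/\ell)$, and call $o+(-\ell,\ell)^d$ the *cell* $o$. A point belongs to at most $2^d$ cells.

To each cell attach two random fields,

$$
\Gamma_o(u)=\sum_{\nu\in\mathbb N_0^d}2^{-|\nu|}\zeta_{o,\nu}u^\nu\quad(u\in[-1,1]^d),\qquad W_o(x)=\sum_j\psi\Big(\frac{x-j}\rho\Big)\zeta'_{o,j}.
$$

Here $j$ runs over the grid of mesh $\rho$, and all $\zeta,\zeta'$ are independent standard Gaussian vectors in $\mathbb R^d$. Define

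$$
f_1(x)=bx+a\sum_o\psi_o(x)\,\Gamma_o\Big(\frac{x-o}\ell\Big),\qquad f_0(x)=f_1(x)+\sigma\sum_o\psi_o(x)W_o(x).
$$

W.h.p., $|\zeta_{o,\nu}|\le(1+|\nu|)(\ln N)^{2/3}$ and $|\zeta'_{o,j}|\le(\ln N)^{2/3}$ for all indices. Both perturbations of $bx$ then have $C^s$ norm $O((\ln N)^{-1/3})$, so $f_0,f_1\in\mathcal E$.

We compare the map $f_1$ with noise $\sigma$ (law $P$) and the map $f_0$ without noise (law $Q$). Both laws include the average over the fields. It suffices to prove that their total variation distance $\mathrm{TV}(P,Q)$ tends to zero, since

$$
R_N(\sigma_*)\ge1-\mathrm{TV}(P,Q)-o(1)\qquad\text{for every }\sigma_*\le\sigma .
$$

We give the observer more information, which can only increase this distance. At time $t$, each cell $o$ containing $x_t$ reports the vector

$$
V_{o,t}=a\,\Gamma_o\Big(\frac{x_t-o}{\ell}\Big)+\sigma\times\begin{cases}\eta_{o,t}&\text{under }P,\\ W_o(x_t)&\text{under }Q,\end{cases}
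$$

where the $\eta_{o,t}$ are independent standard Gaussian vectors. The next point is

$$
x_{t+1}=bx_t+\sum_o\psi_o(x_t)V_{o,t}.
$$

Under $Q$ this is $f_0(x_t)$. Under $P$ it is (2) with $f=f_1$, because $\sum_o\psi_o^2=1$. From now on $P$ and $Q$ denote the laws of $x_0$ and all the reports.

Each position is a function of $x_0$ and the earlier reports. Conditioning on the past therefore amounts to conditioning successively on linear functionals of a Gaussian family. By induction, given the past, the new reports of different cells are independent. Each has the conditional Gaussian law that it would have if the positions had been fixed in advance.

### B. The information in one visit

Let $u_1,\dots,u_m\in[-1,1]^d$ be the rescaled positions of the first $m$ visits to a cell. They are almost surely distinct under $P$. For fixed positions, the $d$ components of the reports are independent, each with covariance matrix

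$$
\Sigma_P=a^2\Theta+\sigma^2I\qquad\text{or}\qquad\Sigma_Q=a^2\Theta+\sigma^2\Xi .
$$

Here $\Theta_{ij}=\sum_\nu4^{-|\nu|}u_i^\nu u_j^\nu$. The matrix $\Xi$ has unit diagonal and entries in $[0,1]$, and $\Xi_{ij}=0$ if $|u_i-u_j|_\infty>2\mu$. Define the operator norm

$$
\Delta=\big\|\Sigma_P^{-1/2}(\Sigma_Q-\Sigma_P)\Sigma_P^{-1/2}\big\|,
$$

which vanishes for $m=1$. Put $q=4$ if $d\ge5$, and $q=d-1/\ln N$ if $d\le4$.

**Lemma 6.** *For $m\ge2$,*

$$
\int_{[-1,1]^{dm}}\Delta^{q/2}\,du_1\cdots du_m\le(C\ln N)^m\mu^J .
$$

*Proof.* The polynomial

$$
\pi_i(u)=\prod_{j\ne i}\frac{(u-u_j)\cdot(u_i-u_j)}{|u_i-u_j|^2}=\sum_\nu\pi_{i,\nu}u^\nu
$$

equals one at $u_i$ and vanishes at the other points. Its degree is less than $m$, and $\sum_\nu|\pi_{i,\nu}|\le C^m\prod_{j\ne i}|u_i-u_j|^{-1}$.

For $v\in\mathbb R^m$ we have $v_i=\sum_\nu\pi_{i,\nu}\sum_jv_ju_j^\nu$. The Cauchy–Schwarz inequality gives

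$$
v_i^2\le\Big(\sum_\nu4^{|\nu|}\pi_{i,\nu}^2\Big)\,v^T\Theta v\le C^m\prod_{j\ne i}|u_i-u_j|^{-2}\;v^T\Theta v .
$$

This bounds $\|\Theta^{-1}\|$. Moreover $\|\Xi-I\|\le m$, and $\Xi=I$ unless two points are within $2\mu$. Since $\Delta\le\mu^{2s}\|\Xi-I\|\,\|\Theta^{-1}\|$,

$$
\Delta^{q/2}\le C^m\mu^{sq}\sum_i\sum_{k<l}\mathbf 1\{|u_k-u_l|_\infty\le2\mu\}\prod_{j\ne i}|u_i-u_j|^{-q}.
$$

In each term at least one of $k,l$ differs from $i$; call it $l$. Integrate first over $u_l$. The integral of $|u_i-u_l|^{-q}$ over any cube of side $4\mu$ is at most $C\mu^{d-q}/(d-q)$. Each remaining variable $u_j$, $j\ne i$, contributes at most $C/(d-q)\le C\ln N$.

The resulting power of $\mu$ is $\mu^{d+q\beta}$. It is at most $C\mu^J$, because $\mu^{-1/\ln N}\le C$. ∎

We next relate $\Delta$ to the relative entropy of the $m$th report. Fix a component. Multiply its $m$ reported values by the inverse of the lower triangular Cholesky factor of $\Sigma_P$, and call the results $z_1,\dots,z_m$. Each $z_i$ depends only on the first $i$ visits. Under $P$ it is standard normal given the past.

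For fixed positions, the covariance of these variables under $Q$ is $I+E$, with $\|E\|=\Delta$. Suppose $\Delta\le1/2$. By the Gaussian conditioning formulas, the conditional $Q$-law of $z_m$ has variance in $[1-\Delta,1+\Delta]$ and mean of modulus at most $2\Delta(\sum_{i<m}z_i^2)^{1/2}$. The relative entropy of the conditional $P$-law with respect to it is therefore at most

$$
C\Delta^2\Big(1+\sum_{i<m}z_i^2\Big). \tag{9}
$$

### C. Summing along the orbit

Let $\Delta_{o,m}$ be the value of $\Delta$ for the first $m$ visits to cell $o$, or zero if there are fewer visits. Put

$$
S=\sum_o\sum_{m\ge2}m\,\Delta_{o,m}^{q/2}.
$$

Let $\Omega$ be the event that $f_1\in\mathcal E$ and no cell is visited twice within $g$ steps. Given $f_1\in\mathcal E$, the orbit under $P$ obeys (2). So by Lemma 1(iii),

$$
P(\Omega^c)\le o(1)+CNg\ell^d\to0 .
$$

Since $\sigma$ is at least a negative power of $N$, the one-step transition density has $C^\alpha$ norm at most $N^C$. By Lemma 1(i), the transition density over more than $g$ steps is bounded by $C$. Hence, given $f_1\in\mathcal E$, any $m$ points of the orbit separated by more than $g$ steps have joint density at most $C^m$.

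There are at most $N^m$ choices of times and $\ell^{-d}$ cells. Lemma 6 gives

$$
\mathbb E_P[S\,\mathbf 1_\Omega]\le\ell^{-d}\mu^J\sum_{m\ge2}(CN\ell^d\ln N)^m\le C(\ln N)^{-2J}.
$$

Since $J>1$, Markov's inequality shows that $S\le(\ln N)^{-2}$ w.h.p. In that case every $\Delta_{o,m}\le1/2$, and $\Delta_{o,m}^2\le\Delta_{o,m}^{q/2}$. There are $O(N)$ variables $z_i$ in all, so w.h.p. they all satisfy $z_i^2\le C\ln N$.

Let $D_t$ be the relative entropy between the conditional laws, under $P$ and $Q$, of the reports at time $t$ given the past. By (9), with $P$-probability tending to one,

$$
\sum_tD_t\le CS\ln N\le\omega:=C/\ln N . \tag{10}
$$

A standard stopping argument [18] converts (10) into a bound on total variation. Let $T$ be the first $t$ for which $D_0+\dots+D_t>\omega$, with $T=\infty$ if there is none. Whether $T=t$ is known before the reports at time $t$. Let $Q'$ use the conditional laws of $Q$ before $T$, and those of $P$ from $T$ on.

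By the chain rule, the relative entropy of $P$ with respect to $Q'$ is at most $\omega$. Pinsker's inequality gives $\mathrm{TV}(P,Q')\le\sqrt{\omega/2}$. Since $Q$ and $Q'$ agree before $T$,

$$
\mathrm{TV}(Q,Q')\le Q'(T<\infty)\le P(T<\infty)+\sqrt{\omega/2}.
$$

Therefore $\mathrm{TV}(P,Q)\le P(T<\infty)+\sqrt{2\omega}\to0$. This completes the proof of Theorem 1. ∎

### D. Effects of finite resolution

We now prove Theorem 2. Answer "deterministic" if and only if some $f'\in\mathcal E$ satisfies $|y_{t+1}-f'(y_t)|\le(L+1)\epsilon$ for all $t$. For $\sigma=0$ the true map does so.

Any such $f'$ also $C(\epsilon+\epsilon_0)$-fits the rounded subsample of the true orbit. By Lemmas 2 and 4, this has vanishing probability when $\sigma\ge(\ln N)^\kappa\max(\epsilon,N^{-\gamma})$ and $\kappa$ is large. This proves the first limit.

For the second limit, the case $\epsilon\le N^{-\gamma}$ follows from Theorem 1. Otherwise we use shadowing [19], which is explicit for $f(x)=bx$. Put

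$$
\tilde x_t=x_t+\sigma\sum_{k=0}^{N-1-t}b^{-k-1}\eta_{t+k}. \tag{11}
$$

Then $\tilde x_{t+1}=b\tilde x_t$ and $\tilde x_0$ is uniform, so $(\tilde x_t)$ has exactly the law of a deterministic record. W.h.p.,

$$
\max_t|\tilde x_t-x_t|\le C\sigma\sqrt{\ln N}. \tag{12}
$$

For $\sigma=\epsilon/\ln N$ the choice $y_t=\tilde x_t$ is thus admissible w.h.p. The observations then have the deterministic law up to $o(1)$ in total variation. ∎

## V. Some remarks on the $\epsilon$-entropy

The entropies used in Ref. [1] are computed from the numbers $n_j^{(m)}(\epsilon)$ of delay vectors of length $m$ within $\epsilon$ of the $j$th one [20]. These counts do not show a stochastic scaling regime near the threshold of Theorem 1.

**Proposition.** *Let $f(x)=bx$ and $\sigma\le N^{-2/d}(\ln N)^{-2}$. The noisy record can be coupled to a deterministic one, with counts $\tilde n_j^{(m)}$, so that w.h.p., simultaneously for all $j$, $m$ and $\epsilon$,*

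$$
\tilde n_j^{(m)}\big((1-\omega_N)\epsilon\big)\le n_j^{(m)}(\epsilon)\le\tilde n_j^{(m)}\big((1+\omega_N)\epsilon\big),\qquad\omega_N=\frac{C}{\sqrt{\ln N}} .
$$

*Proof.* Use (11). For $t\ne t'$, the difference $\tilde x_t-\tilde x_{t'}=(b^t-b^{t'})\tilde x_0$ is uniform on the torus. By a union bound, w.h.p. all these differences have modulus at least $N^{-2/d}/\ln N$. By (12), the noise changes every distance between two points by a factor $1+O((\ln N)^{-1/2})$. The same then holds for distances between delay vectors. ∎

The block entropy curves of the noisy record are therefore those of a deterministic orbit, up to a vanishing shift in $\ln\epsilon$. Since $\gamma>2/d$, there is a whole range of amplitudes, from $N^{-\gamma}$ to $N^{-2/d}$ up to logarithms, in which these curves look deterministic while the test of Section III detects the noise. The scale below which entropies cannot be estimated is thus not the scale below which the data carry no information.

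## VI. Discussion

Theorem 1 says that detecting noise of amplitude $\sigma$ takes

$$
N=\sigma^{-1/\gamma+o(1)}
$$

observations. For a $C^2$ expanding map of the circle this is about $\sigma^{-1/3}$, compared with $\sigma^{-1/2}$ for the closest pair and $\sigma^{-1}$ for the typical spacing.

On the other hand, $\gamma<2s/d$ in every dimension. So for fixed $d$ and small $\sigma$, more than $\sigma^{-d/(2s)}$ observations are always necessary. This gives a precise form, valid for all methods, to the view of Ref. [1] that the distinction is practicable only in low dimension. The lower bound holds for exact observations of the full state, and hence also for any observable and any embedding.

The results have several limitations. The powers of $\ln N$ are not optimized. The test uses the full state and the constants defining $\mathcal E$, and we have not considered its computational cost. The class $\mathcal E$ excludes discontinuous maps, such as the staircase of Ref. [1], and maps with fractal attractors. The exact threshold for such systems remains open, as does the analogue of Theorem 2 for $d\ge5$.

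## VII. Conclusions

For smooth expanding maps, a record of length $N$ separates chaos from noise down to the amplitude $N^{-\gamma}$ and no further, up to logarithmic factors. Up to dimension four, one exceptionally close pair is enough to reach this limit, and bounded measurement errors simply impose a second floor at their own size. Above dimension four, the limit is reached by combining many close pairs and using the smoothness of the invariant density. In both regimes the data reveal noise well below the scales on which the $\epsilon$-entropy can classify the signal.
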